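\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\na}{\nabla}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\DR}{\operatorname{DR}}
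\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{\rm\bf Remark}
\newtheorem{example}[theorem]{\rm\bf Example}

\title[Invariant quantization for parabolic geometries]
{Invariant quantization -- existence for all parabolic geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ carry a regular parabolic geometry of arbitrary type and let
$\cD_{w,w+\de}$ be the space of differential operators between densities of
weights $w$ and $w+\de$. We prove that the principal symbol map on
$\cD_{w,w+\de}$ has a natural right inverse, in all orders and for all $w$,
whenever the shift $\de$ is dominant. In particular every such geometry, for
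instance every nondegenerate CR structure, has a natural quantization on
functions. We also count the invariant quantizations of the flat model and
show that they extend to curved geometries. The proof rests on a vanishing
theorem: on a flag variety, the symmetric powers of the tangent bundle have no
higher cohomology with coefficients in any $\sD$--module.
\end{abstract}

\maketitle

\section{Introduction}

A differential operator on a manifold $M$ has a well defined principal symbol,
but its lower order terms have no meaning by themselves. A \emph{quantization}
gives them one. It is a linear map $\si\mapsto Q^\si$ which assigns to every
section $\si$ of $S^kTM$ an operator of order $\le k$ with principal symbol
$\si$. Such a map identifies the algebra of differential operators with the
space of fibrewise polynomial functions on $T^*M$.

The smooth structure of $M$ does not determine a quantization, whereas a linear
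connection does. The basic problem of the subject is to decide which
structures between these two extremes are sufficient, cf.\ the introduction of
\cite{Si}. It is not enough that the structure has finite type, see Example
\ref{exnil}.

We consider this problem for \emph{parabolic geometries}, the Cartan geometries
modelled on $G/P$ with $G$ semisimple and $P$ parabolic \cite{CSl}. Projective,
conformal, almost Grassmannian and almost quaternionic structures are the
simplest examples; they correspond to $|1|$--gradings of the Lie algebra $\g$
of $G$. Longer gradings give CR and quaternionic contact structures, systems of
second order ODEs, generic distributions in dimension five and many others. The
characters $w$ of $P$ define spaces of densities $\cE[w]$. Operators
$\cE[w]\to\cE[w+\de]$ form a space $\cD_{w,w+\de}$, whose space of symbols
$\cS_\de=\bigoplus_k\cS^k_\de$ depends only on the \emph{shift} $\de$. On the
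flat model one asks for a $G$--equivariant quantization
\begin{equation}\label{first}
Q_\de:\cS_\de\longrightarrow\cD_{w,w+\de}.
\end{equation}
In the curved case one asks for a \emph{natural} one, given by a universal
formula in the Cartan connection and its curvature. A shift is \emph{critical}
if this is impossible for some $w$. The most important shift is $\de=0$, where
the operators form an algebra.

\vspace{1ex}

The flat projective and conformal cases go back to \cite{LO,DLO}, and their
curved versions were obtained in \cite{Bo,MR,Si}. \v{S}ilhan \cite{Si} gave
tractor formulae for the conformal quantization outside an explicit set of
shifts, and Michel \cite{Mi} proved his conjecture that this set is minimal.
All $|1|$--graded geometries are treated in \cite{BM,CSi}. For longer gradings
there are results on the flat contact projective structure \cite{CO}, and
Kroeske's construction of bilinear operators for generic weights \cite{Kr}.

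The general constructions among these separate the composition factors of a
bundle by central characters. For longer gradings this fails at the shifts of
most interest. Already on three--dimensional CR manifolds, symbols of different
degrees have composition factors linked by invariant operators, at $\de=0$ and
at every other dominant integral shift (Example \ref{exCR}). In the conformal
case such operators are what makes a shift critical.

Our main result, Theorem \ref{quant}, is that quantization nevertheless exists.
\emph{For every type of regular parabolic geometry, every dominant shift $\de$
(in particular for $\de=0$) and every $w$ there is a natural quantization
\eqref{first} in all orders.} The same holds for densities with values in
tractor bundles. For operators on any irreducible bundle it holds on a
translate of the dominant cone, which does not depend on the order. In
Proposition \ref{count} we determine how many quantizations the flat model has.

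The obstructions lie in certain Lie algebra cohomology groups, and we show that
these groups are zero. This follows from Theorem \ref{van}, whose basic case
is
$$
H^i(X,S^kT_X\otimes\cM)=0\qquad (i>0,\ k\ge0)
$$
for every $\sD$--module $\cM$ on a complex flag variety $X$. For $k=0$ this is
the theorem of Beilinson and Bernstein \cite{BB}. For $\cM=\cO_X$ it is the
classical vanishing of $H^i(T^*X,\cO)$, see \cite{He,Br}. To prove it we reduce
to Hodge modules and place $\cM$ on the diagonal of $X\times X$, where the
symmetric powers of $T_X$ appear in the Hodge filtration. The essential outside
input is a theorem of Davis and Vilonen \cite{DV}.

Unlike \cite{Si}, we obtain no closed formula for $Q_\de$, and we do not
determine the critical shifts outside the dominant cone.

\section{Parabolic geometry and Hodge modules}

\subsection{Notation and background}\label{back}
Our reference is \cite{CSl}. Let $\g=\g_{-d}\oplus\dots\oplus\g_d$ be a
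$|d|$--graded real semisimple Lie algebra. The grading element $E\in\g_0$ acts
on $\g_j$ by $j$. We write $\g=\g_-\oplus\g_0\oplus\p_+$ and
$\p=\g_0\oplus\p_+$. Let $P\subset G$ be corresponding groups, where $P$ has
finitely many components.

Consider a Cartan geometry $(\cG\to M,\omega)$ of type $(G,P)$. For $A\in\g$
let $\na_A$ be the derivative of functions on $\cG$ along $\omega^{-1}(A)$. The
curvature $\kappa:\cG\to\Lambda^2(\g/\p)^*\otimes\g$ is defined by
\begin{equation}\label{comm}
[\na_A,\na_B]=\na_{[A,B]}-\na_{\kappa(A,B)} .
\end{equation}
We assume the geometry is \emph{regular}, i.e.\ $\kappa$ takes values in the
$P$--submodule $\mathbb K$ on which $E$ has positive eigenvalues. Normality
will not be needed.

Representations are complex; when the data are real one takes real parts at the
end. Sections of the bundle associated to a $P$--module $\bbV$ are equivariant
functions $s:\cG\to\bbV$. A \emph{term of order $j$ in $s$} is a function
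$$
\na_{A_1}\cdots\na_{A_j}\langle\varphi,s\rangle,\qquad
A_i\in\g,\ \varphi\in\bbV^*.
$$
This applies also to $s=\kappa$, with $\bbV=\mathbb K$. An operator between
associated bundles is \emph{natural} if its components are universal
polynomials in terms in its arguments and in $\kappa$. Such an operator
involves no choices and commutes with all local isomorphisms.

Characters of $P$ are written additively and the same letter is used for their
differentials. The module $\bbC_w$ defines the densities $\cE[w]$. Fix a Cartan
subalgebra of $\g_\bbC$ inside $(\g_0)_\bbC$. We call $\de$ \emph{dominant} if
$\langle\de,\al^\vee\rangle$ is real and nonnegative for every root $\al$ of
$(\g_-)_\bbC$. The bundles $|\Lambda^{\rm top}TM|^t$, $t\ge0$, are examples.

Given finite dimensional $P$--modules $\bbV_1$, $\bbV_2$, put
$\bbW=\Hom(\bbV_1,\bbV_2)$. Operators of order $\le k$ from the bundle of
$\bbV_1$ to the bundle of $\bbV_2\otimes\bbC_\de$ have their principal symbols
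in the bundle of
\begin{equation}\label{symb}
\bbS^k_\de=S^k(\g/\p)\otimes\bbW\otimes\bbC_\de .
\end{equation}
Order and symbol always have their usual meaning. For $\cD_{w,w+\de}$ we have
$\bbV_1=\bbV_2=\bbC_w$, so $\bbW$ is trivial.

We call a $\p$--module $\bbM$ \emph{tame} if it is a union of finite
dimensional submodules on which $\g_0$ acts semisimply. For such modules we put
$$
H^i(\bbM):=H^i(\p_+,\bbM)^{\g_0}.
$$
This is the cohomology of the complex $\Hom_{\g_0}(\Lambda^\bullet\p_+,\bbM)$.
Short exact sequences of tame modules give long exact sequences, and
$H^0(\bbM)=\bbM^\p$.

\subsection{Flag varieties and twisted $\sD$--modules}
Let $\mathbf G$ be the simply connected complex group with Lie algebra
$\g_\bbC$. Let $\mathbf P$ be the subgroup corresponding to $\p$, and
$\mathbf B\subset\mathbf P$ a Borel subgroup whose Lie algebra $\mathfrak b$
contains our Cartan subalgebra. Put
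$$
X=\mathbf G/\mathbf P,\qquad \cB=\mathbf G/\mathbf B,\qquad \pi:\cB\to X,
\qquad \n=[\mathfrak b,\mathfrak b].
$$
A $\p$--module is \emph{integral} if it comes from an algebraic representation
of $\mathbf P$. We declare the weights of $\g_\bbC/\mathfrak b$ to be the
positive roots. Then the line bundle $\cO(\la)$ with fibre $\bbC_\la$ is
globally generated exactly when $\la$ is dominant, in agreement with the
terminology above. Let $\rho$ and $\rho_0$ be the half sums of positive roots
of $\g_\bbC$ and $(\g_0)_\bbC$. The canonical class of $X$ satisfies
$\frac12K_X=\rho_0-\rho$.

If $\eta$ is an integral weight which is dominant for $\g_0$, then
$(\eta,\rho_0)\ge0$. Hence
\begin{equation}\label{norm}
|\eta+\rho_0|>|\rho_0|\quad\text{unless }\eta=0 .
\end{equation}
Together with Bott's theorem for the fibres of $\pi$, this gives
\begin{equation}\label{bott}
R\pi_*\cO(\nu-\rho_0)=0\quad\text{if $\nu-\rho_0$ is integral and }
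|\nu|<|\rho_0|.
\end{equation}

All varieties $Z$ below are smooth and projective, with $\Pic(Z)$ free of
finite rank. A \emph{twist} $\la\in\Pic(Z)\otimes\bbR$ determines a sheaf
$\sD_\la$ of twisted differential operators; for integral $\la$ these are the
operators on $\cO(\la)$. A \emph{$\la$--module} is a quasi-coherent left
$\sD_\la$--module. Twists add under $\otimes_\cO$. We use the following results
of \cite{BB}.
\begin{itemize}
\item[(B1)] The centre of $U(\g_\bbC)$ acts on $\la$--modules over $\cB$ by a
character. The Casimir element acts by $|\la+\rho|^2-|\rho|^2$.
\item[(B2)] If $\la$ is dominant, every $\la$--module on $\cB$ is generated by
its global sections and has no higher cohomology. By pulling back, the same
holds on $X$.
\item[(B3)] If $H$ is a $\g_\bbC$--module with a central character, then
$H=\Gamma(\cB,\sD_\la\otimes_{U(\g_\bbC)}H)$ for a suitable, possibly complex,
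twist $\la$. The fibre of this sheaf at the base point is a quotient of
$H/\n H$.
\end{itemize}

\subsection{Hodge modules}
A \emph{Hodge $\la$--module} is a $\la$--twisted complex mixed Hodge module in
the sense of \cite{DV}. It is a mixed Hodge module on the torus bundle over $Z$
given by a basis of $\Pic(Z)$, whose underlying $\sD$--module comes from a
$\la$--module $\cM$. Where the twist is trivialized it is an ordinary mixed
Hodge module. It carries the Hodge filtration $F_\bullet\cM$, which is
exhaustive, bounded below and $\cO$--coherent. We write $\gr\cM$ for the
associated graded sheaf and ignore overall shifts of the index.

We need the following standard parts of Saito's theory \cite{Sa1,Sa2}; see
\cite{DV} for the twisted setting.
\begin{itemize}
\item[(H1)] Smooth pull backs and tensor products with line bundles preserve
Hodge modules, with the obvious filtrations. If the characteristic varieties of
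Hodge modules $\cM$, $\cM'$ meet only in the zero section, then
$\cM\otimes\cM'$ with the product filtration is a Hodge module, and
$\gr(\cM\otimes\cM')=\gr\cM\otimes_\cO\gr\cM'$.
\item[(H2)] Let $\iota:Y\to Z$ be a closed embedding with normal bundle $N$,
and $\cM$ a Hodge $\iota^*\la$--module. Then the direct image $\iota_+\cM$ is a
Hodge $\la$--module, and
$$
\gr\iota_+\cM=\iota_*\bigl(S^\bullet(T_Z|_Y)\otimes_{S^\bullet T_Y}
\gr\cM\otimes\det N\bigr).
$$
\item[(H3)] Let $f:Z\to Y$ be smooth of relative dimension $l$, and $\cM$ a
Hodge $f^*\la$--module. Filter the relative de Rham complex $\DR\cM$ so that
$F_p\DR\cM$ has the term $F_{p-q}\cM\otimes\Omega^{l-q}_f$ in degree $-q$. Then
the maps $R^if_*F_p\DR\cM\to R^if_*\DR\cM$ are injective, and their images form
the Hodge filtration of a Hodge $\la$--module.
\item[(H4)] Let $D$ be a smooth divisor with local equation $t$, and
$-1<a\le0$. The extension by zero of $t^a$ from the complement of $D$ is a
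Hodge $aD$--module $\cK_a(D)$. It is generated by a global section $e$ with the
local relations $t\partial_te=ae$ and $\partial_ye=0$, where $y$ runs over the
other coordinates. Its Hodge filtration is the filtration by the order of
operators applied to $e$. Thus $\gr_0\cK_a(D)=\cO_Z$, and locally
$\gr\cK_a(D)=\cO_Z[\xi]/(t\xi)$, where $\xi$ is the symbol of $\partial_t$.
\item[(H5)] For any twist $\la$ on $X$, the simple $\la$--module obtained by
minimal extension of the structure sheaf of a Schubert cell underlies a Hodge
$\la$--module.
\end{itemize}

The last ingredient is the filtered version of the Beilinson--Bernstein
vanishing theorem. Note that $\la+\rho$ is allowed to be singular.

\begin{theorem}[Davis--Vilonen \cite{DV}]\label{DV}
Let $\la$ be a real twist on $\cB$ with $\langle\la+\rho,\al^\vee\rangle\ge0$
for all positive roots $\al$. If $\cM$ is a Hodge $\la$--module, then
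$H^i(\cB,F_p\cM)=0$ for all $i>0$ and all $p$.
\end{theorem}

\section{Cohomological construction of invariant quantization}

There are three steps. We transfer Theorem \ref{DV} from $\cB$ to $X$, apply
the result to $X\times X$ to obtain the vanishing theorem for symbols, and then
construct $Q_\de$.

\subsection{The twist $\frac12K_X$}
For this twist we have $\la+\rho=\rho_0$, which is in general not dominant. So
Theorem \ref{DV} does not apply directly. We first recall the unfiltered
statement, which is a case of vanishing in the weakly fair range, cf.\
\cite{Vo}.

\begin{lemma}\label{fair}
A $\frac12K_X$--module $\cN$ on $X$ has no higher cohomology.
\end{lemma}

\begin{proof}
We follow the method of \cite{BB}. Let $L$ be a very ample line bundle and
$V=H^0(X,L)^*$. The homogeneous bundle $L\otimes V$ has a filtration with
irreducible quotients $\pi_*\cO(\eta)$, where the $\eta$ are dominant for
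$\g_0$. It starts with the subbundle $\cO_X$. All other $\eta$ are nonzero,
because an extreme weight of $V$ has multiplicity one.

By (B1) the Casimir element acts on
$\cN\otimes\pi_*\cO(\eta)=\pi_*(\pi^*\cN\otimes\cO(\eta))$ by
$|\rho_0+\eta|^2-|\rho|^2$. By \eqref{norm} the inclusion
$\cN\to\cN\otimes L\otimes V$ therefore splits as a map of sheaves of vector
spaces, and so it is injective on cohomology. Let $\mathcal F\subset\cN$ be
$\cO$--coherent and $i>0$. Choose $L$ with $H^i(X,\mathcal F\otimes L)=0$. It
follows that $H^i(X,\mathcal F)\to H^i(X,\cN)$ is zero. Since $\cN$ is the
union of such $\mathcal F$, the lemma follows.
\end{proof}

\begin{proposition}\label{half}
If $\cN$ is a Hodge $\frac12K_X$--module on $X$, then $H^i(X,\gr\cN)=0$ for
all $i>0$.
\end{proposition}

\begin{remark*}
We move $\rho_0$ to the dominant chamber by an intertwining functor and use
\eqref{bott} to control the filtration. The idea of combining Hodge--theoretic
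intertwining functors with such a minimality property is due to Davis and
Mason-Brown \cite{DMB}, and we claim no priority for this step. We give a
direct proof of the statement needed here.
\end{remark*}

\begin{proof}
It suffices to show that all maps
\begin{equation}\label{inj}
H^i(X,F_p\cN)\longrightarrow H^i(X,F_{p+1}\cN)
\end{equation}
are injective. Indeed, for $i>0$ their direct limit is zero by Lemma
\ref{fair}. Then every $F_p\cN$, and hence every $\gr_p\cN$, has no higher
cohomology.

\emph{Step 1. A Hodge module on a tower of $\mathbb P^1$--bundles.}
Choose simple roots $\al_1,\dots,\al_l$, with reflections $s_j$, such that the
weights $\mu_0=\rho_0$, $\mu_j=s_j\mu_{j-1}$ satisfy
$$
m_j:=\langle\mu_j,\al_j^\vee\rangle>0\quad(1\le j\le l),
\qquad \mu_l\text{ is dominant}.
$$
Thus $\mu_j=\mu_{j-1}+m_j\al_j$. Write $m_j-1=n_j+a_j$ with an integer
$n_j\ge0$ and $-1<a_j\le0$.

Let $Z_j\subset\cB^{j+1}$ consist of the sequences $(x_0,\dots,x_j)$ in which,
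for every $i$, the points $x_{i-1}$ and $x_i$ lie in one fibre of the
$\mathbb P^1$--fibration of $\cB$ given by $\al_i$. Then $Z_j\to Z_{j-1}$ is a
$\mathbb P^1$--bundle with the section $D_j=\{x_{j-1}=x_j\}$. Put $Z=Z_l$ and
use the same notation for divisors pulled back to $Z$. Let $p_j$ be the
projection to $x_j$ and write $\nu^{(j)}=p_j^*\nu$. The normal bundle of $D_j$
is $\cO(\al_j^{(j-1)})$. For every weight $\nu$ we have
\begin{equation}\label{pic}
\nu^{(j)}=(s_j\nu)^{(j-1)}+\langle\nu,\al_j^\vee\rangle D_j ,
\end{equation}
since both sides agree on $D_j$ and on the fibres of $Z_j\to Z_{j-1}$.

The map $p_l$ is also a tower of $\mathbb P^1$--bundles with the sections
$D_j$: one forgets $x_0$, then $x_1$, and so on. Hence $D=\sum D_j$ has normal
crossings relative to both $p_0$ and $p_l$. Moreover
$\Omega^l_{p_l}=\cO(-\sum\al_j^{(j-1)})$, and the relative logarithmic tangent
bundle $T_{p_l}(-\log D)$ is filtered by the line bundles
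$\cO(\al_j^{(j-1)}-D_j)$.

Put
$$
\cN'=(\pi p_0)^*\cN\otimes
\cO\Bigl(\sum_j\bigl(\al_j^{(j-1)}+n_jD_j\bigr)\Bigr),\qquad
\cN''=\cN'\otimes\bigotimes_j\cK_{a_j}(D_j).
$$
As $D$ has normal crossings relative to $p_0$, (H1) shows that $\cN''$ is a
Hodge module with the product filtration. By \eqref{pic} for $\nu=\mu_j-\rho$,
its twist is
$$
(\mu_0-\rho)^{(0)}+\sum_j\bigl(\al_j^{(j-1)}+(m_j-1)D_j\bigr)
=(\mu_l-\rho)^{(l)} .
$$
So (H3) applies to $p_l$ and gives Hodge $(\mu_l-\rho)$--modules
$\mathcal H^i=R^ip_{l*}\DR\cN''$. Theorem \ref{DV} and the Leray spectral
sequence give $\mathbb H^i(Z,F_p\DR\cN'')=\Gamma(\cB,F_p\mathcal H^i)$. In
particular the maps
\begin{equation}\label{inj2}
\mathbb H^i(Z,F_p\DR\cN'')\longrightarrow\mathbb H^i(Z,F_{p+1}\DR\cN'')
\end{equation}
are injective. It remains to identify \eqref{inj2} with \eqref{inj}.

\emph{Step 2. The logarithmic subcomplex.}
Let $e$ be the product of the generators of the $\cK_{a_j}(D_j)$. Logarithmic
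vector fields preserve $\cO_Ze$. Hence $\DR\cN''$ has a subcomplex $C^\bullet$
with
$$
F_pC^{-q}=F_{p-q}\cN'\,e\otimes\Omega^{l-q}_{p_l}(\log D)(-D).
$$
We claim that $F_pC^\bullet\to F_p\DR\cN''$ is a quasi-isomorphism for all $p$.

This can be checked locally and on the associated graded complexes. Near a
given point choose fibre coordinates for $p_l$ which include equations $t_j$,
$j\in I$, of the components of $D$ through this point. Then $\gr\DR\cN''$ is
the Koszul complex of the symbols of the coordinate vector fields acting on
$$
\gr\cN'\otimes_{\bbC[t_I]}\bigotimes_{j\in I}R_j,\qquad
R_j=\bbC[t_j,\xi_j]/(t_j\xi_j).
$$
These symbols act as $\theta_j+\xi_j$ for $j\in I$ and as $\theta_j$ otherwise,
where $\theta_j$ acts on $\gr\cN'$ and raises its degree. Filter both complexes
by the degree in $\gr\cN'$. This filtration is finite in each total degree, and
passing to its graded pieces removes the $\theta_j$. Up to a factor with zero
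differential, our inclusion then becomes the tensor product of $\gr\cN'$ with
the inclusions
$$
\bigl[\,t_j\bbC[t_j]\xrightarrow{\ 0\ }\bbC[t_j]\,\bigr]\ \subset\
\bigl[\,R_j\xrightarrow{\ \xi_j\ }R_j\,\bigr],\qquad j\in I .
$$
These are quasi-isomorphisms. Finally $\gr\cN'$ is flat over $\bbC[t_I]$,
because the map $(p_0,t_I)$ is smooth. This proves the claim.

We have $\Omega^{l-q}_{p_l}(\log D)(-D)=
\Omega^l_{p_l}\otimes\Lambda^qT_{p_l}(-\log D)$. Thus $F_pC^{-q}$ is filtered
by the sheaves $(\pi p_0)^*F_{p-q}\cN\otimes\cL_J$, where
$J\subset\{1,\dots,l\}$, $|J|=q$ and
$$
\cL_J=\cO\Bigl(\sum_jn_jD_j+\sum_{j\in J}\bigl(\al_j^{(j-1)}-D_j\bigr)\Bigr).
$$

\emph{Step 3. Direct images of the line bundles.} We show that
\begin{equation}\label{LJ}
R(\pi p_0)_*\cL_\emptyset=\cO_X,\qquad
R(\pi p_0)_*\cL_J=0\quad(J\ne\emptyset).
\end{equation}
We push forward along $Z_l\to\dots\to Z_0=\cB$. Let $L$ be a line bundle on
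$Z_j$ of degree $r$ on the fibres over $Z_{j-1}$. Its derived direct image is a
successive extension of the line bundles $L(-iD_j)|_{D_j}$. Here $0\le i\le r$
and the cohomological degree is $0$, or $r<i<0$ and the degree is $1$.

Put $\epsilon=1$ if $j\in J$ and $\epsilon=0$ otherwise. By descending
induction on $j$, starting with $\nu=\mu_l$, the line bundles which occur on
$Z_j$ are
$$
L=\cO\bigl((\nu-\mu_j)^{(j)}+n_jD_j+\epsilon(\al_j^{(j-1)}-D_j)\bigr)
$$
times the factors of $\cL_J$ with index less than $j$. Those factors come from
$Z_{j-1}$. With $b=\langle\nu,\al_j^\vee\rangle$ we have $r=b-1-a_j-\epsilon$
and
$$
L(-iD_j)|_{D_j}=\cO\bigl((\nu'-\mu_{j-1})^{(j-1)}\bigr),\qquad
\nu'=\nu-c\al_j,\quad c=1+a_j+i .
$$
In the first range of $i$ we have $0<c\le b-\epsilon$, and in the second
$b+1-\epsilon\le c\le0$. So $c$ always lies between $0$ and $b$, and
$$
|\nu'|^2=|\nu|^2-c(b-c)|\al_j|^2\le|\nu|^2 .
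$$
If $\nu=\mu_j$ then $r=n_j-\epsilon\ge-1$, so the second range is empty. In
this case the norm is preserved exactly when $\epsilon=0$ and $i=r$, and then
$\nu'=\mu_{j-1}$.

Consequently $Rp_{0*}\cL_J$ is built from shifts of line bundles
$\cO(\nu-\rho_0)$ with $|\nu|<|\rho_0|$ and, only for $J=\emptyset$, one copy
of $\cO_\cB$ in degree zero. Now \eqref{bott} gives \eqref{LJ}.

By \eqref{LJ} and the projection formula,
$\mathbb H^i(Z,F_pC^\bullet)=H^i(X,F_p\cN)$, compatibly with the inclusions
$F_p\subset F_{p+1}$. Together with Step 2 this identifies \eqref{inj} with
\eqref{inj2}.
\end{proof}

\subsection{The vanishing theorem for symbols}

\begin{theorem}\label{van}
Let $\de$ be a dominant twist on $X$. Then
\begin{equation}\label{vanish}
H^i(X,S^kT_X\otimes\cM)=0
\end{equation}
for every $\de$--module $\cM$, all $k\ge0$ and all $i>0$.
\end{theorem}

\begin{proof}
We first prove that every Hodge $\de$--module $\cM$ satisfies
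\begin{equation}\label{grvan}
H^i(X,S^\bullet T_X\otimes\gr\cM)=0\qquad(i>0).
\end{equation}

\emph{Step 1. Hodge modules with $\de=0$.}
Consider the diagonal $\Delta:X\to X\times X$. The twist $\frac12K_{X\times X}$
restricts to $K_X$. So by (H2), $\cN=\Delta_+(\cM\otimes\cO(K_X))$ is a Hodge
$\frac12K_{X\times X}$--module. The normal bundle of the diagonal is $T_X$, its
determinant is $\cO(-K_X)$, and the normal sequence splits. Therefore
$$
\gr\cN\cong\Delta_*(S^\bullet T_X\otimes\gr\cM)
$$
as an $\cO$--module. Proposition \ref{half} for the flag variety $X\times X$ of
$\mathbf G\times\mathbf G$ gives \eqref{grvan}.

\emph{Step 2. Hodge modules with dominant $\de$.}
Write $\de=\sum c_j\varpi_j$ with $c_j\ge0$ and fundamental weights
$\varpi_j\in\Pic(X)$. We use induction on the number of nonzero $c_j$. Suppose
$c_j>0$ and take an integer $m>c_j$. By Bertini's theorem a general divisor
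$D\in|m\varpi_j|$ is smooth and transversal to a Whitney stratification adapted
to $\cM$. By (H1) and (H4), $\cM\otimes\cK_{-c_j/m}(D)$ is a Hodge module with
twist $\de-c_j\varpi_j$. Its associated graded $\cO$--module has the direct
summand $\gr\cM\otimes\gr_0\cK_{-c_j/m}(D)=\gr\cM$. So \eqref{grvan} for $\cM$
follows from the inductive hypothesis.

Passing from $\gr\cM$ to the sheaves $F_p\cM$ and then to their union, we get
\eqref{vanish} for all Hodge $\de$--modules.

\emph{Step 3. Arbitrary modules.}
Fix $k$ and suppose the theorem fails. Let $r>0$ be maximal such that the
functor $\Phi(\cM)=H^r(X,S^kT_X\otimes\cM)$ on $\de$--modules is nonzero. Then
$\Phi$ is right exact and commutes with direct sums. By (B2) every
$\de$--module is a quotient of a sum of copies of $\sD_\de$. Hence
$H:=\Phi(\sD_\de)\ne0$.

Let $\g_\bbC$ act on $H$ by minus the right multiplication on $\sD_\de$. This
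action has a central character, and it is compatible with the algebraic action
of $\mathbf G$ on $H$ which comes from homogeneity. Right exactness gives
$$
H/\n H=\Phi(\sD_\de/\sD_\de\n).
$$
The coherent module $\sD_\de/\sD_\de\n$ is equivariant for the unipotent radical
of $\mathbf B$. So it has finite length, and its composition factors are
minimal extensions from Schubert cells. By (H5) and Step 2 they are annihilated
by $\Phi$. Thus $H/\n H=0$.

We conclude as in the geometric proof of Casselman's submodule theorem
\cite{BB2}. The sheaf on $\cB$ attached to $H$ in (B3) is quasi-coherent and
$\mathbf G$--equivariant, and its fibre at the base point is zero. Since
$\mathbf G$ acts transitively, the sheaf is zero. Hence $H=0$, a contradiction.
\end{proof}

\begin{corollary}\label{lie}
Let $\bbW$ be a finite dimensional integral $\p$--module and define
$\bbS^k_\de$ by \eqref{symb}. There is $\de_0\in\Pic(X)$, depending only on
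$\bbW$, such that
$$
H^i(\bbS^k_\de\otimes\bbM)=0\qquad(i>0,\ k\ge0)
$$
whenever $\de-\de_0$ is dominant and $\bbM$ is a $\g$--module which is tame
over $\p$. If $\bbW$ is the restriction of a $\g$--module, one can take
$\de_0=0$.
\end{corollary}

\begin{proof}
Decompose the $\g$--module $\bbM$ according to the classes of its weights
modulo the weight lattice. Only the class of $-\de$ contributes to the
cohomology. So we may assume that $\bbC_\de\otimes\bbM$ is integral. Let $\cM$
be the corresponding homogeneous quasi-coherent sheaf on $X$.

Its sections are local functions $s:\mathbf G\to\bbM$ with
$(\na_A+A)s=-\de(A)s$ for $A\in\p_\bbC$, where $\na_A$ is now the left
invariant derivative. For $B\in\g_\bbC$ put
$$
(B\cdot s)(g)=-\bigl((\na_A+A)s\bigr)(g),\qquad A=\operatorname{Ad}(g^{-1})B .
$$
This is the flat tractor connection. It is an action of $\g_\bbC$ which
satisfies the Leibniz rule, and the isotropy algebras act through $\de$. So
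$\cM$ is a $\de$--module.

Let $\mathcal W$ be the homogeneous bundle with fibre $\bbW$. Cohomology of
algebraic $\mathbf P$--modules can be computed either from $\p_+$ or on $X$,
which gives
$$
H^i(\bbS^k_\de\otimes\bbM)=H^i(\mathbf P,\bbS^k_\de\otimes\bbM)
=H^i(X,\mathcal W\otimes S^kT_X\otimes\cM)^{\mathbf G}.
$$
If $\bbW$ is a $\g$--module, then $\mathcal W$ is a trivial bundle and Theorem
\ref{van} applies. In general choose a resolution
$\dots\to\cO(-\nu_1)^{b_1}\to\cO(-\nu_0)^{b_0}\to\mathcal W\to0$, and take
$\de_0$ such that $\de_0-\nu_j$ is dominant for $j\le\dim X$. The resolution is
locally split, so it stays exact after tensoring with $S^kT_X\otimes\cM$. Its
terms with $j\le\dim X$ then have no higher cohomology by Theorem \ref{van}.
The claim follows by dimension shifting.
\end{proof}

\begin{remark*}
Take $\de=0$ and $\bbW=\bbC$, and recall that $(\g/\p)^*\cong\p_+$. The
corollary then says that $U(\g)\otimes_{U(\p)}S^k\p_+$, complexified, is a
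projective object of the parabolic category $\cO$ for every $k$.
\end{remark*}

\subsection{The quantization $Q_\de$}

\begin{theorem}\label{quant}
Consider regular parabolic geometries of any fixed type $(G,P)$.

(i) For every dominant $\de$, every $w$ and every $k\ge0$ there is a natural
quantization $Q_\de:\cS^k_\de\to\cD_{w,w+\de}$. That is, there is a natural
bilinear operator $(\si,f)\mapsto Q^\si_\de(f)$ which has order $\le k$ in $f$
and principal symbol $\si$.

(ii) More generally, let $\bbV_1$, $\bbV_2$ be finite dimensional $P$--modules
such that $\bbW=\Hom(\bbV_1,\bbV_2)$ is integral, and let $\de_0$ be as in
Corollary \ref{lie}. If $\de-\de_0$ is dominant, there is a natural
quantization in all orders for operators from the bundle of $\bbV_1$ to the
bundle of $\bbV_2\otimes\bbC_\de$.
\end{theorem}

Part (ii) applies whenever $\bbV_1=\bbV_2$ is irreducible. It applies with
$\de_0=0$ when $\bbV_1$ and $\bbV_2$ are $G$--modules tensored with the same
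$\bbC_w$, i.e.\ to weighted tractor bundles.

\begin{proof}
Part (i) is the case $\bbW=\bbC$ of (ii). Fix $k$, and let $\si$ and $f$ denote
sections of the bundles of $\bbS^k_\de$ and $\bbV_1$. We work with polynomial
expressions in terms in $\kappa$, $\si$ and $f$. Two expressions are identified
if they give the same function on $\cG$ for all regular geometries and all
$\si$, $f$.

The group $P$ acts on expressions by right translation of functions. On a term
it acts through the natural action on $A_1,\dots,A_j$ and $\varphi$. The
infinitesimal action of $A\in\p$ is $\na_A$.

\emph{Step 1. The coefficients.}
Let $\cC_m$ be spanned by the products of one term in $\si$ with at least $m$
terms in $\kappa$. These spaces form a decreasing filtration of the tame module
$\cC=\cC_0$, and all $\na_A$, $A\in\g$, preserve it. By \eqref{comm} the
operator $[\na_A,\na_B]-\na_{[A,B]}$ maps $\cC_m$ to $\cC_{m+1}$. Hence
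$\cC_m/\cC_{m+1}$ is a $\g$--module, and Corollary \ref{lie} gives
\begin{equation}\label{layer}
H^i(\bbS^j_\de\otimes\cC_m/\cC_{m+1})=0\qquad(i>0,\ j\ge0).
\end{equation}

For $A\in\p$ we have $[\na_A,\na_B]=\na_{[A,B]}$ and
$\na_A\langle\varphi,s\rangle=\langle A\varphi,s\rangle$. By induction on the
order, every term is therefore a linear combination of terms with all
$A_i\in\g_-$. By regularity $E$ has eigenvalues $\le-1$ on $\mathbb K^*$, hence
also on the span of the terms in $\kappa$. So the eigenvalues of $E$ on $\cC_m$
are at most $c-m$, with $c$ independent of $m$. For fixed $j$ and large $m$ it
follows that $\Hom_{\g_0}(\Lambda^\bullet\p_+,\bbS^j_\de\otimes\cC_m)=0$.
Descending induction on $m$, using \eqref{layer}, now shows that
\begin{equation}\label{coef}
H^i(\bbS^j_\de\otimes\cC_m)=0\qquad(i>0,\ j\ge0,\ m\ge0).
\end{equation}

\emph{Step 2. The symbol sequence.}
Take the span of the products of an element of $\cC$ with a term of order
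$\le j$ in $f$, and let $\cA^j$ be its tensor product with
$\bbV_2\otimes\bbC_\de$. Put $\cA^{-1}=0$. The $\cA^j$ are tame. A
$P$--invariant element of $\cA^j$ is precisely a natural bilinear operator of
order $\le j$ in $f$ with values in the bundle of $\bbV_2\otimes\bbC_\de$.

By \eqref{comm}, permuting the $A_i$ in a term of order $j$ in $f$ changes it
by terms of lower order in $f$, possibly multiplied by terms in $\kappa$. If
some $A_i$ lies in $\p$, the term itself reduces to lower order. We thus obtain
a surjective $P$--map $\bbS^j_\de\otimes\cC\to\cA^j/\cA^{j-1}$. It is
injective, as one sees by evaluating on sections $f$ whose $(j-1)$--jet at a
point is zero and whose $j$th derivatives there are arbitrary. So there are
exact sequences
\begin{equation}\label{seq}
0\longrightarrow\cA^{j-1}\longrightarrow\cA^j\longrightarrow
\bbS^j_\de\otimes\cC\longrightarrow0,
\end{equation}
in which the surjection is the principal symbol with respect to $f$.

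\emph{Step 3. Lifting the symbol.}
By \eqref{coef}, \eqref{seq} and induction on $j$ we have $H^1(\cA^{k-1})=0$.
The section $\si$ itself is a $P$--invariant element of
$\bbS^k_\de\otimes\cC$. By \eqref{seq} for $j=k$ it lifts to a $\p$--invariant
element of $\cA^k$. Averaging over the finite group of components of $P$ gives
a $P$--invariant lift. This lift is $Q_\de$.
\end{proof}

\begin{remark*}
For $\de=0$ the theorem identifies $\cS_0$ with the algebra $\cD_{w,w}$. Thus
every regular parabolic geometry carries a natural associative deformation of
the Poisson algebra of fibrewise polynomial functions on $T^*M$.
\end{remark*}

\section{Critical weights and uniqueness}

In this section $\bbW=\bbC$. Theorem \ref{quant} says that the critical shifts
avoid the dominant cone. For $|1|$--gradings, the exceptional shifts are
detected by invariant operators $\cS^k_\de\to\cS^j_\de$ with $j<k$, see
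\cite{Si,Mi}. For longer gradings such operators can exist on the whole
dominant cone, where they affect only uniqueness.

\begin{proposition}\label{count}
Let $\de$ be dominant and put
$d_{k,j}=\dim\Hom_{\g_0}(S^k\g_-,S^j\g_-)$. On the flat model the following
holds.

(i) The $\g$--invariant differential operators $\cS^k_\de\to\cS^j_\de$ form a
space of dimension $d_{k,j}$.

(ii) The $\g$--invariant quantizations $\cS^k_\de\to\cD_{w,w+\de}$ which are
differential in $\si$ form an affine space of dimension $\sum_{j<k}d_{k,j}$.

(iii) Each of them which is $G$--invariant is the restriction of a natural
quantization.
\end{proposition}

Here $\g$--invariant operators are considered near the base point. The
dimensions do not depend on $w$ or $\de$.

\begin{proof}
Evaluating expressions on the flat model maps $\cC/\cC_1$ onto the generalized
Verma module $\bbM$ induced from $(\bbS^k_\de)^*$, which is dual to the space
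of jets of $\si$. On the other hand the $\g$--module $\cC/\cC_1$ is generated
by $(\bbS^k_\de)^*$. Hence $\cC/\cC_1=\bbM$.

The space in (i) is $H^0(\bbS^j_\de\otimes\bbM)$. By Corollary \ref{lie} its
dimension is the Euler characteristic of the finite dimensional complex
$$
\bigl(\Lambda^\bullet\g_-\otimes S^j\g_-\otimes U(\g_-)\otimes
(S^k\g_-)^*\bigr)^{\g_0}_\bbC .
$$
Now $\sum_i(-1)^i\operatorname{ch}\Lambda^i\g_-\cdot
\operatorname{ch}U(\g_-)=1$, so this Euler characteristic is $d_{k,j}$.

Let $\bar\cA^{k-1}$ be the image of $\cA^{k-1}$ under evaluation on the flat
model. It is filtered by the modules $\bbS^j_\de\otimes\bbM$, $j<k$. The set in
(ii) is nonempty by Theorem \ref{quant}, and it is an affine space over
$H^0(\bar\cA^{k-1})$. So (ii) follows from (i) and Corollary \ref{lie}.

The kernel of $\cA^{k-1}\to\bar\cA^{k-1}$ is filtered by the modules
$\bbS^j_\de\otimes\cC_1$, so its first cohomology vanishes by \eqref{coef}.
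After averaging, every $P$--invariant element of $\bar\cA^{k-1}$ thus lifts to
a $P$--invariant element of $\cA^{k-1}$. Apply this to the difference between
the given quantization and the restriction of $Q_\de$. This proves (iii).
\end{proof}

\begin{remark*}
Theorem \ref{van} for $\de=0$ is not only sufficient for the existence of
quantization, but also necessary. An invariant quantization on functions gives
an isomorphism $S^\bullet T_X\cong\sD_0$ by differential operators on $X$.
Differential operators can be coupled to a flat connection. Hence, as a sheaf,
$S^kT_X\otimes\cM$ is a direct summand of the $\sD_0$--module
$\sD_0\otimes_\cO\cM$, which has no higher cohomology by (B2).
\end{remark*}

\section{Comparison with related results}

For $|1|$--gradings the bundles of symbols on densities are completely
reducible, and the Casimir operator suffices \cite{BM,CSi}. In that case our
theorem adds little, and the constructions of \cite{Si,CSi} have the advantage
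of being explicit. The formulation of the problem as the splitting of symbol
sequences, with obstructions in Lie algebra cohomology, goes back to Lecomte
\cite{Le} and is used in \cite{Mi}. The filtration by powers of the curvature
in the proof of Theorem \ref{quant} is close to the use of semiholonomic Verma
modules in \cite{ES}.

Kroeske's construction \cite{Kr} applies to all parabolic geometries, but it
excludes weights at which certain central characters coincide. We know of no
earlier result which gives $\de=0$ in all orders for general gradings, even on
the flat model.

Brylinski \cite{Bry} constructed an equivariant quantization of the
\emph{global} regular functions on $T^*X$. There the filtration by order
consists of finite dimensional $\mathbf G$--modules, so equivariant splittings
exist by complete reducibility. The problem solved here is to split the symbol
sequence by differential operators. This is what allows one to quantize local
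symbols and to pass to curved geometries.

For $\cM$ a dominant line bundle, Theorem \ref{van} is known, see \cite{He,Br}.
As far as we know, the version with arbitrary $\sD$--module coefficients and
the projectivity of $U(\g)\otimes_{U(\p)}S^k\p_+$ are new. Their
Hodge--theoretic basis is due to \cite{DV,DMB}.

\section{Examples}

\begin{example}
For conformal structures $\de$ is the usual conformal weight, and dominance
means $\de\ge0$. The grading element separates the modules $S^k\g_-$, so the
flat quantization is unique by Proposition \ref{count}. This agrees with
\cite{Si,Mi}, where all critical shifts satisfy $\de\le-2$. Those shifts also
show that the hypothesis on $\de$ in Theorem \ref{quant} cannot be dropped.
\end{example}

\begin{example}\label{exCR}
For three--dimensional CR structures, $\g_\bbC=\mathfrak{sl}_3(\bbC)$ and
$\g_-$ has the weights $\al$, $\beta$, $\al+\beta$. The weights of $S^k\g_-$
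are $a\al+b\beta$ with $\max(a,b)\le k\le a+b$, each with multiplicity one.

Let $\de$ be dominant and integral, and put
$a=\langle\de,\beta^\vee\rangle+2$. Then $\de+a\al+\beta$ is a weight of
$\bbS^{a+1}_\de$, while $\de+a\al$ is a weight of $\bbS^a_\de$, and
$$
s_\beta(\de+a\al+\rho)=\de+a\al+\beta+\rho .
$$
So these composition factors have the same central character, and they are
linked by an invariant operator of order one. For $\de=0$ this happens between
symbols of degrees three and two. Theorem \ref{quant} shows that a natural
quantization exists all the same. Here $d_{k,j}=\binom{2j-k+2}{2}$ for
$k/2\le j<k$, and $d_{k,j}=0$ for $j<k/2$. So the flat quantizations in degrees
$k=1,2,3,4$ depend on $0,1,3,7$ parameters.
\end{example}

\begin{example}
Nondegenerate partially integrable CR structures of hypersurface type,
quaternionic contact structures, path geometries and generic rank two
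distributions in dimension five all determine regular parabolic geometries
\cite{CSl}. So each of them has a natural quantization on functions, and on
densities $|\Lambda^{\rm top}T^*M|^t$ for every $t$. In the last case the plane
field alone gives every scalar differential operator a natural total symbol.
\end{example}

\begin{example}\label{exnil}
Theorem \ref{quant} does not extend to all Cartan geometries. The following is
a form of the Groenewold--van Hove obstruction. Consider the transitive five
dimensional Lie algebra on $\bbR^2$ spanned by $\partial_x$ and
$x^j\partial_y$, $0\le j\le3$. Suppose $Q$ is an equivariant quantization on
functions, and let $\si$ be the principal symbol of $x\partial_x^3$. This
symbol is annihilated by $\operatorname{ad}\partial_y$, by
$(\operatorname{ad}\partial_x)^2$ and by
$$
T=3\operatorname{ad}(x^2\partial_y)
-2\operatorname{ad}(x^3\partial_y)\operatorname{ad}\partial_x .
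$$
The same must hold for $Q^\si$. Hence the part of $Q^\si$ free of $\partial_y$
has the form
$$
A=x\partial_x^3+(a+bx)\partial_x^2+(c+dx)\partial_x+e+fx
$$
with constants $a,\dots,f$, and $TA=0$. But
$$
TA=\bigl((18-12a)x\partial_x+12-6a+6(b-c)x\bigr)\partial_y ,
$$
which is nonzero for every $a$. So this homogeneous space has no invariant
quantization in order three.
\end{example}

\end{document}
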